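# SMOOTHNESS OF BIGRADED ABEL MAPS BY GLUING

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esteves, Gagné and Kleiman proved that the bigraded Abel map associated to the dualizing sheaf is smooth and surjective for every flat projective family of integral curves. We give a shorter proof in the same generality. It uses no obstruction theory. We lift finitely many sections over affine open sets, and the resulting local solutions glue because they are uniquely isomorphic on the overlaps.

## 1. Introduction

Fix a flat projective family $C/S$ of integral curves over a locally Noetherian base, with no restriction on the singularities or the characteristic. Write $\bar J^d$ for its compactified Jacobian of degree $d$, and $\omega$ for its dualizing sheaf. Put $\mathcal F^\star:=\mathcal Hom(\mathcal F,\omega)$.

Given $m$ and $n\ge0$, consider the pairs $(\mathcal I,\mathcal J)$ where $\mathcal I$ is torsion-free of rank 1 and degree $m$, where $\mathcal J\subset\omega$ has colength $n$, and where at every point at least one of $\mathcal I^\star$ and $\mathcal J^\star$ is invertible. They form an open subscheme $W^{m,n}$ of $\bar J^m\times\operatorname{Quot}^n_\omega$, the source of the *bigraded Abel map*
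$$\alpha\colon W^{m,n}\to\bar J^{m-n},\qquad(\mathcal I,\mathcal J)\mapsto(\mathcal I^\star\otimes\mathcal J^\star)^\star .$$
Our subject is the smoothness theorem of Esteves, Gagné and Kleiman [4, Thm. (2.4)]: *the map $\alpha$ is smooth and surjective.*

Before them, Altman and Kleiman [2, (8.4)] had treated the map $\operatorname{Quot}^n_\omega\to\bar J^{2g-2-n}$ for $n\ge 2g-1$, where $g$ is the arithmetic genus. The bigraded theorem needs no bound on $n$, and its Gorenstein case is used in the work on autoduality in [5] and [6]. The only earlier proof we know is the one in [4].

That proof checks the infinitesimal criterion. It first lifts $\mathcal I$ by lifting a transition function. It then meets an obstruction, in a global $\operatorname{Ext}^1$, to lifting a certain map of sheaves. The obstruction is shown to lie in an $H^1$, and a surjection between two $H^1$'s is used to correct $\mathcal I$. Finally $\mathcal J$ is constructed.

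The proof below has no obstruction and no correction. Dualizing turns $(\mathcal I,\mathcal J)$ into two sheaves $\mathcal M,\mathcal N$ and a section $s$ of $\mathcal N$, and turns $\alpha$ into the tensor product $\mathcal K=\mathcal M\otimes\mathcal N$. Locally on the curve, $(\mathcal M,\mathcal N)$ is $(\mathcal O,\mathcal K)$ or $(\mathcal K,\mathcal O)$. So, once a lifting of $\mathcal K$ is given, only the section remains to be lifted, and sections lift over affine open sets. Off a finite set, $s$ is a basis of $\mathcal N$, and there any two local liftings are *uniquely* isomorphic. So they glue.

From [4] we retain the passage to duals, the use of the infinitesimal criterion and of local trivializations, and the short arguments for surjectivity and for the Gorenstein case. The view of a finite subscheme as a sheaf with a section also appears in Hartshorne's theory of generalized divisors [9]. Lifting on an affine cover whose overlaps avoid finitely many bad points is a familiar device. For instance, Fantechi, Göttsche and van Straten [7, §A] use such a cover to compare global and local deformations of a curve with a sheaf. Our contribution is to lift the sections first and let them dictate the transition maps of both sheaves.

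Section 2 sets up the Abel map. The facts quoted there are the foundational ones needed to define it and to describe its points, and no result of [4] is assumed. Section 3 contains the proof.

## 2. Abel maps

(2.1) *The compactified Jacobian.* All schemes are locally Noetherian. A *flat projective family of integral curves* is a flat projective map $C\to S$ whose geometric fibers are integral of dimension 1. Working on one connected component of $S$ at a time, we take the arithmetic genus $g$ to be constant.

Let $T$ be an $S$-scheme. A coherent sheaf $\mathcal F$ on $C_T$ is *torsion-free of rank 1 and degree $d$* if it is $T$-flat and each fiber $\mathcal F(t)$ is torsion-free of rank 1 with $\chi(\mathcal F(t))=d+1-g$. The isomorphism classes of these sheaves form a functor of $T$. Its étale sheafification is represented by an $S$-scheme $\bar J^d$ of finite type, whose formation commutes with base change [2, §8].

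Suppose the smooth locus of $C/S$ has a section. Then $\bar J^d(T)$ is the set of such sheaves modulo isomorphism and twisting by invertible sheaves from $T$; see [1, Thm. (3.4)] and [2, §5]. For local $T$, it is thus the set of their isomorphism classes.

(2.2) *Duality.* The relative dualizing sheaf $\omega$ is torsion-free of rank 1 and degree $2g-2$. Let $\mathcal F$ be torsion-free of rank 1 and degree $d$ on $C_T$. Then
$$\mathcal F^\star:=\mathcal Hom(\mathcal F,\omega_T)$$
is torsion-free of rank 1 and degree $2g-2-d$, its formation commutes with base change, and the natural map $\mathcal F\to\mathcal F^{\star\star}$ is bijective. See [2, (1.10), (6.5)] and [3, Thm. 21.21]. In particular $\omega^\star=\mathcal O_C$, and $\star$ induces isomorphisms $\iota\colon\bar J^d\to\bar J^{2g-2-d}$.

(2.3) *The Abel map as a tensor product.* A $T$-point of $\operatorname{Quot}^n_\omega$ is a subsheaf $\mathcal J\subset\omega_T$ whose quotient is $T$-flat of relative length $n$. Equivalently, it is an isomorphism class of maps $\mathcal J\to\omega_T$, nonzero on each fiber, with $\mathcal J$ torsion-free of rank 1 and degree $2g-2-n$. Indeed, such a map is injective on each fiber, hence injective with flat cokernel [8, 11.3.7]. By (2.2), the map amounts to a section $s$ of $\mathcal J^\star$ that is nonzero on each fiber.

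Put $\mathcal M:=\mathcal I^\star$ and $\mathcal N:=\mathcal J^\star$. Then the pairs $(\mathcal I,\mathcal J)$ on $C_T$ that define $T$-points of $W^{m,n}$ correspond to the triples $(\mathcal M,\mathcal N,s)$ such that

- (a) $\mathcal M$ and $\mathcal N$ are torsion-free of rank 1, of degrees $2g-2-m$ and $n$;
- (b) at every point of $C_T$, at least one of them is invertible;
- (c) $s$ is a section of $\mathcal N$ that is nonzero on each fiber.

In these terms, $\beta:=\iota\circ\alpha$ is the map
$$\beta\colon W^{m,n}\to\bar J^{e},\qquad(\mathcal M,\mathcal N,s)\mapsto\mathcal M\otimes\mathcal N,\qquad\text{where } e:=2g-2-m+n .$$

## 3. Factorizations

**Definition (3.1).** Let $\mathcal K$ be a coherent sheaf on a scheme $X$. A *factorization* of $\mathcal K$ consists of coherent sheaves $\mathcal M$ and $\mathcal N$, at least one of which is invertible at each point, a section $s$ of $\mathcal N$, and an isomorphism $\mu\colon\mathcal M\otimes\mathcal N\to\mathcal K$. An *isomorphism* of factorizations is a pair of isomorphisms, $\mathcal M_1\to\mathcal M_2$ and $\mathcal N_1\to\mathcal N_2$, that respects the sections and the maps to $\mathcal K$.

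Call a factorization *trivial* if $s\colon\mathcal O_X\to\mathcal N$ is bijective. Call it *standard* if $(\mathcal M,\mathcal N)$ is $(\mathcal O_X,\mathcal K)$ or $(\mathcal K,\mathcal O_X)$ and $\mu$ is the canonical map; here $s$ is arbitrary.

**Lemma (3.2).**

1. *Every factorization of $\mathcal K$ is locally isomorphic to a standard one.*
2. *Between two trivial factorizations of $\mathcal K$, there is exactly one isomorphism.*

**Proof.** If one factor is free of rank 1, then a basis identifies it with $\mathcal O_X$. There is then exactly one identification of the other factor with $\mathcal K$ that turns $\mu$ into the canonical map, namely $\mu$ itself. This proves (1). Taking $s$ as the basis, we see that a trivial factorization has exactly one isomorphism to $(\mathcal K,\mathcal O_X,1)$. This proves (2). ∎

(3.3) *Nakayama's lemma.* Let $\mathfrak a$ be a nilpotent ideal of a ring $A$, and $u\colon E\to F$ a map of $A$-modules with $F$ flat. *If $u$ is bijective modulo $\mathfrak a$, then $u$ is bijective.* Indeed, the cokernel vanishes modulo $\mathfrak a$, so it vanishes. Since $F$ is flat, the kernel then vanishes modulo $\mathfrak a$, so it vanishes too.

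**Proposition (3.4).** *Let $A\to A'$ be a surjection of Artin local rings, $X$ a flat $A$-scheme, and $\mathcal K$ an $A$-flat coherent sheaf on $X$. Set $X':=X\otimes_AA'$. Let $\Phi'$ be a factorization of $\mathcal K|X'$ that is trivial off a finite set $Z$ of closed points. Then $\mathcal K$ has a factorization $\Phi$, with $A$-flat factors, such that $\Phi|X'\cong\Phi'$.*

**Proof.** On $U_0:=X-Z$, take the trivial factorization $\Phi_0:=(\mathcal K,\mathcal O,1)$. It lifts $\Phi'|U_0$ by Lemma (3.2)(2).

For each $z\in Z$, use Lemma (3.2)(1) to choose an affine open set $U_z\subset X$, with $U_z\cap Z=\{z\}$, on which $\Phi'$ is isomorphic to a standard factorization. The section of the latter is a section of $\mathcal K|X'$ or of $\mathcal O_{X'}$. As $U_z$ is affine, it lifts to a section of $\mathcal K$ or of $\mathcal O_X$. We obtain a standard factorization $\Phi_z$ of $\mathcal K|U_z$ lifting $\Phi'|U_z$. By (3.3), applied to stalks, $\Phi_z$ is trivial off $z$.

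For $i\ne j$, the set $U_i\cap U_j$ misses $Z$. So $\Phi_i$ and $\Phi_j$ are both trivial there, and Lemma (3.2)(2) gives a unique isomorphism between them. By uniqueness, these isomorphisms satisfy the cocycle condition. So the $\Phi_i$ glue to a factorization $\Phi$ of $\mathcal K$. By uniqueness on $X'$, the local isomorphisms from $\Phi|X'$ to $\Phi'$ agree on the overlaps, so $\Phi|X'\cong\Phi'$. The factors of $\Phi$ are flat, being locally isomorphic to $\mathcal O_X$ or $\mathcal K$. ∎

**Theorem (3.5)** (Esteves–Gagné–Kleiman). *Let $C/S$ be a flat projective family of integral curves. For all $m$ and all $n\ge0$, the map $\alpha\colon W^{m,n}\to\bar J^{m-n}$ is smooth and surjective.*

**Proof.** Since $\iota$ is an isomorphism, it suffices to treat the map $\beta$ of (2.3).

A geometric point of $\bar J^e$ is given by a sheaf $\mathcal K$ on a geometric fiber of $C/S$. Pick a smooth closed point $Q$ of that fiber. Then $\beta$ sends $(\mathcal K(-nQ),\mathcal O(nQ),1)$ to $\mathcal K$. So $\beta$ is surjective.

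Smoothness may be checked after a smooth surjective base change. Taking the smooth locus of $C/S$ as the new base, we may assume that this locus has a section.

Let $A\to A'$ be a surjection of Artin local rings. Let $t$ be an $A$-point of $\bar J^e$, and $w'$ an $A'$-point of $W^{m,n}$ such that $\beta(w')$ is the restriction of $t$. The map $\beta$ is of finite type and its target is locally Noetherian. So by the infinitesimal criterion [10, Tag 02HX], it suffices to extend every such $w'$ to an $A$-point $w$ with $\beta(w)=t$.

By (2.1) and (2.3), the point $t$ comes from a sheaf $\mathcal K$ on $C_A$, the point $w'$ comes from a triple $(\mathcal M',\mathcal N',s')$ on $C_{A'}$, and there is an isomorphism
$$\mathcal M'\otimes\mathcal N'\cong\mathcal K|C_{A'}.$$
These data form a factorization $\Phi'$ of $\mathcal K|C_{A'}$. On the closed fiber, $s'$ is a nonzero section of a torsion-free rank-1 sheaf on an integral curve, so it is a basis off a finite set $Z$ of closed points. By (3.3), applied to the maximal ideal of $A'$, the factorization $\Phi'$ is trivial off $Z$.

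Proposition (3.4) lifts $\Phi'$ to a factorization $(\mathcal M,\mathcal N,s)$ of $\mathcal K$ with flat factors. It satisfies (b) of (2.3) by definition. It satisfies (a) and (c) because its closed fiber is that of $\Phi'$. Hence it defines an $A$-point $w$ of $W^{m,n}$ extending $w'$. Finally, $\beta(w)=t$ because $\mathcal M\otimes\mathcal N\cong\mathcal K$. ∎

The form of the theorem used in [5] and [6] follows as in [4, Cor. (2.6)].

**Corollary (3.6).** *Suppose the fibers of $C/S$ are Gorenstein. Let $W^{m,n}_C\subset\bar J^m\times\operatorname{Hilb}^n_{C/S}$ be the open subscheme of pairs $(\mathcal I,\mathcal J)$, with $\mathcal J$ an ideal, such that at every point $\mathcal I$ or $\mathcal J$ is invertible. Then the map*
$$W^{m,n}_C\to\bar J^{m-n},\qquad(\mathcal I,\mathcal J)\mapsto\mathcal I\otimes\mathcal J,$$
*is smooth and surjective.*

**Proof.** Here $\omega$ is invertible. So by (2.2), a torsion-free rank-1 sheaf $\mathcal F$ and its dual $\mathcal F^\star$ are invertible at the same points. Hence $(\mathcal I,\mathcal J)\mapsto(\mathcal I,\omega\otimes\mathcal J)$ is an isomorphism from $W^{m,n}_C$ onto $W^{m,n}$. The natural map
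$$\mathcal I\otimes\mathcal J=\mathcal Hom(\mathcal I^\star,\omega)\otimes\mathcal J\longrightarrow\mathcal Hom(\mathcal I^\star,\omega\otimes\mathcal J)=\bigl(\mathcal I^\star\otimes(\omega\otimes\mathcal J)^\star\bigr)^\star$$
is bijective wherever $\mathcal I^\star$ or $\mathcal J$ is invertible, hence everywhere. So the isomorphism identifies the map in question with $\alpha$, and Theorem (3.5) applies. ∎
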